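\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Matrix product approximations to conformal field theories\\ with polynomial bond dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that equispaced correlation functions of primary fields in a unitary rational conformal field theory (CFT) are approximated by matrix product states whose bond dimension is polynomial in the ultraviolet cutoff and sub-polynomial in the inverse error. The exponent depends only on the central charge. This improves the sub-exponential bound of K\"onig and Scholz, under the same assumptions on the theory. On the torus, the approximation is translation-invariant and has small relative error, and the R\'enyi entropies of order at most one are bounded by the Calabrese--Cardy formula. Free fermions show that the constants in the genus-$0$ bound and in the entropy bound are optimal.
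\end{abstract}

\tableofcontents

\section{Introduction}

The usefulness of a tensor network for a physical problem is decided by the bond dimension that it needs to reach a given accuracy. For quantum field theories, rigorous information about this number is scarce. Two-dimensional CFTs are a natural place to look for it, since they have a precise algebraic formulation in terms of vertex operator algebras (VOAs).

K\"onig and Scholz~\cite{KS,KS2} proved that correlation functions of $n$ primary fields at spacing $d$, in genus zero and one, can be approximated by matrix product states (MPS). For a VOA $\cV$, their bond dimension $D$ satisfies
\begin{equation}\label{eq:KS}
\log D=O\Big(\sqrt{C_\cV\,n\,d^{-1}\log(n/\eps)}\Big),\qquad C_\cV=\dim\cV/C_2(\cV),
\end{equation}
where the error is $\eps$ times the $n$-th power of a normalization factor. In~\cite[Section 5.3.2]{KS} they raise the questions whether the central charge $c$ can take the place of $C_\cV$, and how $D$ is related to the logarithmic entanglement entropy of a CFT. We answer both. For $n$ of order $1/d$ and fixed $\eps$, we find that $D$ is a power of $n$.

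\subsubsection*{Prior work}
We know of no earlier improvement of~\eqref{eq:KS}. The expected answer comes from physics. The entropy formula is due to Holzhey, Larsen and Wilczek~\cite{HLW} and Calabrese and Cardy~\cite{CC}. The associated Schmidt spectrum was computed by Calabrese and Lefevre~\cite{CL}, and Pollmann, Mukerjee, Turner and Moore~\cite{PMTM} used it to predict how $D$ scales with the correlation length. Verstraete and Cirac~\cite{VC} showed that R\'enyi entropy bounds yield MPS approximations. These formulas concern ground states of critical chains. Here the state is the tensor of correlation functions itself, as in the work of Cirac and Sierra~\cite{CS}, and no Hamiltonian for it is available in general.

Several of our tools are borrowed. Viewing the neighborhood of a cut as a thin annulus is familiar from~\cite{CT} and from the pillow geometry of~\cite{MSZ}. Operators attached to annuli were constructed by Henriques and Tener~\cite{HT}, using the energy inequality of Fewster and Hollands~\cite{FH}. We estimate their singular values in a similar way. Section~\ref{sec:transfer} combines an estimate of chessboard type~\cite{FILS} with Li's filtration~\cite{Li,Ar}. Polynomial energy bounds for the theories considered here were recently obtained in~\cite{OA}, building on~\cite{CaTo}.

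\subsection{Correlation functions and transfer operators}

As in~\cite{KS}, let $\cV$ be a unitary, rational, $C_2$-cofinite VOA of CFT type, with central charge $c>0$. Let $M$ and $M'$ be unitary modules, let $\cH$ be the completion of $M$, and let $\mathcal Y$ be an intertwiner of type $\binom{M}{M'\,M}$. Fix a finite set $I$ of primary vectors $a\in M'$, of weights $h_a$. The corresponding fields on the cylinder are
\[
\phi_a(x)=e^{-h_ax}\mathcal Y(a,e^{-x})=e^{-xL_0}\phi_a(0)e^{xL_0}.
\]
We take the forms $\phi_a(0)$ to be symmetric and not all zero. This loses no generality. Finitely many fields between different modules are blocks of fields on a direct sum, and real and imaginary parts of a primary field are primary by~\cite[Lemma 2.2]{KS}. For $t>0$ put
\[
W_a(t)=t^{h_a}e^{-tL_0/2}\phi_a(0)e^{-tL_0/2},\qquad
E_t=\sum_{a\in I}W_a(t)\otimes\overline{W_a(t)},\qquad \lambda_t=\|E_t\|.
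\]
Up to a scalar, $W_a(t)$ is the scaled intertwiner of~\cite{KS}. It is bounded~\cite[Proposition 4.3]{KS} and self-adjoint. We call $E_t$, which acts on $\cH\otimes\overline\cH$, the \emph{transfer operator}. When $t$ is the given spacing $d$, we omit it from the notation.

For $\ba\in I^n$ write $W_\ba=W_{a_1}\cdots W_{a_n}$. Given unit vectors $\xi,\xi'\in M$, such as the vacuum, the genus-$0$ and genus-$1$ correlation functions are
\[
\Psi^{(0)}_n(\ba)=\langle\xi,W_\ba\xi'\rangle,\qquad \Psi^{(1)}_n(\ba)=\tr W_\ba .
\]
We regard them as vectors in $(\mathbb C^I)^{\otimes n}$. The Euclidean norm dominates each individual entry, and
\[
\|\Psi^{(0)}_n\|^2=\langle\xi\otimes\bar\xi,E^n\,\xi'\otimes\bar\xi'\rangle\le\lambda^n,\qquad \|\Psi^{(1)}_n\|^2=\tr E^n .
\]
An MPS of bond dimension $D$ is a vector $\Phi(\ba)=\tr(A^{(1)}_{a_1}\cdots A^{(n)}_{a_n})$ built from matrices with at most $D$ rows and columns. It is \emph{open} if the matrices $A^{(1)}_a$ have a single row.

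\subsection{Results}

Set $\ell=\log(1/d)$ and
\[
\cB_c(\eps)=\frac c6\,\ell+\sqrt{\frac{2c}{3}\,\ell\,\log\frac1\eps}\ .
\]
\begin{theorem}[Main result]\label{thm:main}
Fix the data above and $L>0$. The following hold as $d\to0$, uniformly in $n$ and $0<\eps<1$.
\begin{enumerate}[(i)]
\item There is an open MPS $\Phi$ with
\[
\|\Psi^{(0)}_n-\Phi\|\le\eps\,\lambda^{n/2},\qquad \log D\le(1+o(1))\,\cB_c(\eps/\sqrt n).
\]
\item Let $n$ be even and $nd\ge L$. There is a projection $P$ of rank $D$ such that the translation-invariant MPS $\Phi(\ba)=\tr(PW_{a_1}P\cdots PW_{a_n})$ satisfies
\[
\|\Psi^{(1)}_n-\Phi\|\le\eps\,\|\Psi^{(1)}_n\|,\qquad \log D\le(1+o(1))\,\cB_c(\eps^2/n).
\]
For odd $n$ the same holds with error $\eps\lambda^{1/2}\|\Psi^{(1)}_{n-1}\|$.
\item Let $n$ be even and $nd\ge L$. For fixed $0<\alpha\le1$, the R\'enyi entropy of $n/2$ consecutive sites in the normalized state $\Psi^{(1)}_n$ satisfies
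\[
S_\alpha\le\Big(\frac c6\Big(1+\frac1\alpha\Big)+o(1)\Big)\ell .
\]
\end{enumerate}
\end{theorem}

For $n\asymp1/d$ and fixed $\eps$, this gives $D\le n^{c/6+\sqrt{c/3}+o(1)}$ in genus zero and $D\le n^{c/6+\sqrt{2c/3}+o(1)}$ in genus one. The first exponent coincides with the finite-entanglement exponent $1/\kappa$ predicted in~\cite{PMTM}. The error is also measured more strictly than before. In our units, the normalization factor in~\cite{KS} is at least of order $1/d$ per insertion, whereas $\lambda$ converges to a constant (Proposition~\ref{prop:norm}). Full CFTs are covered with $c$ replaced by $2c$ (Section~\ref{sec:full}).

\begin{theorem}[Optimality]\label{thm:lower}
For each $c\in\frac12\mathbb N$ there are data as above, given by free fermions, with the following properties for $d=1/n$ and even $n\to\infty$. Fix $A\ge0$ and let $\eps=d^A/2$.
\begin{enumerate}[(i)]
\item Every open MPS within $\eps\|\Psi^{(0)}_n\|$ of $\Psi^{(0)}_n$ has $\log D\ge(1-o(1))\cB_c(\eps)$. Moreover, $\|\Psi^{(0)}_n\|\ge d^{C}\lambda^{n/2}$ for a constant $C$.
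\item Every MPS within $\eps\|\Psi^{(1)}_n\|$ of $\Psi^{(1)}_n$ has $\log D\ge(\frac12-o(1))\cB_{2c}(\eps)$.
\item Equality holds in Theorem~\ref{thm:main}(iii).
\end{enumerate}
\end{theorem}

In these models, consider the least $\log D/\ell$ that achieves error $d^A\lambda^{n/2}$ in genus zero, for large $A$. It lies asymptotically between $\frac c6+\sqrt{\frac{2c}3(A-C)}$ and $\frac c6+\sqrt{\frac{2c}3(A+\frac12)}$. The gap closes as $A\to\infty$, so neither constant in $\cB_c$ can be lowered. We do not determine the exact exponent at fixed $\eps$, and in genus zero we do not obtain a relative error for general theories.

\subsection*{Outline}
Section~\ref{sec:prelim} collects the facts that we use. Section~\ref{sec:transfer} determines the norm of the transfer operator, and Section~\ref{sec:factor} factorizes products of scaled intertwiners. Theorem~\ref{thm:main} is proved in Section~\ref{sec:approx}, and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. Section~\ref{sec:outlook} lists open problems. Two auxiliary estimates are proved in the appendices.

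\section{Preliminaries}\label{sec:prelim}

The letter $C$ denotes constants that may depend on the fixed data, but never on $d,t,n,\eps$.

\subsection{Singular values and MPS}
Write $s_j(X)$ for the decreasingly ordered singular values of $X$, and $\|X\|_p=(\sum_js_j^p)^{1/p}$. H\"older's inequality holds for all positive exponents. From $s_D\le D^{-1/p}\|X\|_p$ one gets
\begin{equation}\label{eq:tail}
\Big(\sum_{j>D}s_j(X)^2\Big)^{1/2}\le D^{1/2-1/p}\|X\|_p\qquad(0<p<2).
\end{equation}
Suppose that, for each of the $n-1$ cuts of a chain, the Schmidt coefficients of a vector beyond the $D$-th have Euclidean norm at most $\eps$. Then the vector is within $\sqrt{2n}\,\eps$ of an open MPS of bond dimension $D$~\cite[Lemma 1]{VC}.

\subsection{Vertex operator algebras}

\paragraph{Characters.} Zhu's modular invariance theorem~\cite{Zhu} gives
\begin{equation}\label{eq:cardy}
\tr e^{-tL_0}\le C\exp\big(\pi^2c/(6t)\big)\qquad(t>0),
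\end{equation}
provided that the least conformal weight $h_{\min}$ of an irreducible module is $0$. This is classical for WZW, lattice and unitary minimal models. It holds in general because all irreducible modules are unitarizable~\cite[Theorem 1.1]{OA}. Our proofs rely on~\cite{OA} only here. Without it, Theorem~\ref{thm:main} holds with $c$ replaced by $c-24h_{\min}\ge c$.

\paragraph{Filtration.} Choose a finite set $\mathcal G$ of Hermitian quasi-primary vectors of positive weight that, together with the vacuum $\mathbf 1$, span $\cV$ modulo $C_2(\cV)$. We call them \emph{generators}. Let $G_p$ be the span of the monomials $u^1_{(-k_1)}\cdots u^r_{(-k_r)}\mathbf 1$ with $u^j\in\mathcal G$, $k_j\ge1$ and $\sum_j\operatorname{wt}u^j\le p$. Then $\cV_p\subset G_p$ and $(G_p)_{(k)}G_q\subset G_{p+q}$ for all $k$, and the latter improves to $G_{p+q-1}$ for $k\ge0$~\cite{Li,Ar}. A vector $u_{(-2)}v$ of weight $p$ therefore lies in $G_{p-1}$. By $C_2$-cofiniteness there is $p_0$ such that
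\begin{equation}\label{eq:C2}
\cV_p\subset G_{p-1}\qquad(p>p_0).
\end{equation}

\paragraph{Fields on the cylinder.} Zhu's change of coordinate~\cite[Section 4.2]{Zhu} assigns to each $v\in\cV$ a field $v(w)=e^{-wL_0}v(0)e^{wL_0}$ on $\mathbb C/2\pi i\mathbb Z$, with operator product expansion
\[
u(w)v(w')=\sum_k(w'-w)^{-k-1}(u_{(k)}v)(w').
\]
For a generator $u$, the form $u(i\theta)$ is symmetric for real $\theta$. The conformal vector gives $\omega(w)=\sum_kL_ke^{kw}-c/24$. We need the polynomial energy bound
\begin{equation}\label{eq:energy}
\|e^{-sL_0}v(0)e^{-sL_0}\|\le s^{-C_v}\qquad(0<s\le\tfrac12).
\end{equation}
It is contained in~\cite{OA}, and Appendix~\ref{app:energy} gives a short proof.

\paragraph{Functions on the torus.} Insert fields $v_j(w_j)$ into $\tr(\phi_{a_1}(x_1)\cdots\phi_{a_n}(x_n)e^{-\beta L_0})$, ordered by real parts. The result extends to a symmetric meromorphic function of the $w_j\in\mathbb C/(\beta\mathbb Z+2\pi i\mathbb Z)$~\cite{Zhu,Huang}. Its only poles are at $w_j=w_l$ and $w_j=x_l$. The Laurent coefficients there are given by the operator product expansion, so the pole orders are bounded independently of $n$ and $\beta$.

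We also need the crude estimate
\begin{equation}\label{eq:crude}
\|W_a(t)\|_2\le\exp(t^{-C})\qquad(0<t\le\tfrac12).
\end{equation}
Up to an elementary factor, $\|W_a(t)\|_2^2$ is a two-point function on the torus of modulus $\tau=it/\pi$, at separation $z=\tau/2$. By~\cite[Section 3]{Huang}, it belongs to a finite family of two-point functions that solves a first-order linear system in $\tau$ and $z$. The coefficients are polynomials in $z$, Eisenstein series and Weierstrass functions. They are $O(t^{-C})$ along our ray, so Gr\"onwall's inequality gives~\eqref{eq:crude}.

\paragraph{Virasoro operators.} For a smooth function $U(\theta)=\sum_kU_ke^{ik\theta}>0$, put $T(U)=\sum_kU_kL_k$ and
\[
\tau(U)=2\pi\Big(\int_0^{2\pi}\frac{d\theta}{U}\Big)^{-1},\qquad
\sigma(U)=\frac{c}{48\pi}\int_0^{2\pi}\frac{U'^2}{U}\,d\theta .
\]
Circle diffeomorphisms act unitarily on $\cH$~\cite{GW}. Apply the Schwarzian transformation law~\cite{FH} to the diffeomorphism with derivative $\tau(U)/U$. It shows that $T(U)$ is unitarily equivalent to $\tau(U)L_0-\sigma(U)+\frac c{24}(U_0-\tau(U))$. The last term is nonnegative, by the inequality between arithmetic and harmonic means. If $e_1\le e_2\le\cdots$ are the eigenvalues of $L_0$, it follows that
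\begin{equation}\label{eq:TU}
\text{the $j$-th eigenvalue of $T(U)$ is at least }\ \tau(U)e_j-\sigma(U).
\end{equation}
We also use the bound $\|L_k\psi\|\le C(1+|k|)^{3/2}\|(1+L_0)\psi\|$ of~\cite{GW}.

\subsection{Proof strategy}
Truncating in the spectrum of $L_0$ only exploits the free strip of width $d$ between two insertions. However, the insertions lie on a single line, so the strip can be widened into a collar that opens like a wedge away from this line. Such a collar has conformal modulus of order $1/\ell$. We split it off as an operator $R$ and bound its singular values using~\eqref{eq:TU} and~\eqref{eq:cardy}.

What remains is a chain with non-uniform spacings. Losing even a constant factor per insertion in its norm would destroy the result. We therefore first show that $\lambda_t$ is almost independent of $t$.

\section{The norm of the transfer operator}\label{sec:transfer}

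\begin{proposition}\label{prop:norm}
There is $\Lambda\in(0,\infty)$ such that, for small $t$,
\[
|\log(\lambda_t/\Lambda)|\le Ct\log^{3/2}(1/t).
\]
Moreover, there is an even $n\le Ct^{-1}\log^{-1/4}(1/t)$ with $\log\tr(E_t/\lambda_t)^n\le C\log^{5/4}(1/t)$.
\end{proposition}

Applied to a single nonzero field, this shows that the boundedness parameter of~\cite{KS} has the exact order $\|e^{-tL_0/2}\phi_a(0)e^{-tL_0/2}\|\asymp t^{-h_a}$.

The proof bounds the energy density on the side of the torus opposite to the insertions. Fix $p_*>p_0$ divisible by $2\operatorname{wt}u$ for all generators $u$, and let $n_k=2^{k+1}p_*$. Call $(n,t)$ \emph{admissible} if $n=n_k$ with $k$ large, and if $\beta=nt$ satisfies $\frac1{10}\le k^{1/4}\beta\le10$. In that case $\log(1/t)\asymp k\asymp\beta^{-4}$.

Let $Z=Z(n,t)=\tr E_t^n$. We write $\langle v_1(w_1)\cdots v_r(w_r)\rangle$ for $Z^{-1}$ times this trace with the fields inserted in the first tensor factor. The primary fields sit at $(j-\frac12)t$. By cyclicity of the trace, these averages are invariant under a common shift of the $w_j$ by $t$.

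\subsection{An a priori estimate}

\begin{lemma}\label{lem:apriori}
Given $v_1,\dots,v_r$, there is an even $N$ such that, for admissible $(n,t)$, the function
\[
\langle v_1(w_1)\cdots v_r(w_r)\rangle\prod_{j<l}\sin^N\big(\pi(w_j-w_l)/\beta\big)
\]
is holomorphic and bounded by $t^{-C}$ on $|\Im w_j-\pi|\le2$.
\end{lemma}

\begin{proof}
Let $\mathsf L=L_0\otimes1+1\otimes L_0$. By the three-lines theorem, $\log\|e^{s\mathsf L}E_te^{s\mathsf L}\|_n$ is convex in $s\in[0,t/4]$. At $s=t/4$ it is at most $t^{-C}$, by~\eqref{eq:crude}. At $s=0$ it is at least $C\log t$, since a single nonzero matrix element of some $\phi_a(0)$ gives $\lambda_t\ge t^C$. Hence, for $s$ equal to a sufficiently high fixed power of $t$,
\[
\|e^{s\mathsf L}E_t\|_n\le\|e^{s\mathsf L}E_te^{s\mathsf L}\|_n\le2\|E_t\|_n .
\]
Suppose first that $\Re w_j\in t\mathbb Z+js/(r+1)$ for all $j$. Write at most $r$ of the $n$ factors $E_t$ as $e^{-s\mathsf L}(e^{s\mathsf L}E_t)$, so that all fields lie inside factors $e^{-s\mathsf L}$. Then~\eqref{eq:energy} and H\"older's inequality bound the average by $t^{-C}$, for arbitrary imaginary parts.

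In general, $w_j$ lies in an annulus between two consecutive such lines, which contains one insertion point $y_j$. On a product of these annuli, the poles are cancelled by the bounded factor
\[
\prod_j(1-e^{w_j-y_j})^N\prod_{j<l}(1-e^{w_j-w_l-m_{jl}\beta})^N,
\]
where $m_{jl}\beta$ is a multiple of $\beta$ nearest to $y_j-y_l$. By the maximum principle in each variable, the product with the average is bounded by $t^{-C}$. For $|\Im w_j-\pi|\le2$, the first factors are bounded below, and each sine is at most $e^{C/\beta}\le t^{-1}$ times the corresponding second factor.
\end{proof}

\subsection{The energy density away from the insertions}

\begin{lemma}\label{lem:far}
For admissible $(n,t)$ and real $x$, we have $|\langle\omega(x+i\pi)\rangle|\le C\beta^{-2}$.
\end{lemma}

\begin{proof}
For homogeneous $v_j$ define the rescaled functions
\[
F_{v_1,\dots,v_r}(\zeta)=\beta^{\sum\operatorname{wt}v_j}\Big\langle\prod_jv_j(i\pi+\beta\zeta_j)\Big\rangle,\qquad
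\tilde F=F\prod_{j<l}\sin^N\pi(\zeta_j-\zeta_l).
\]
They have period $1$ in each variable and obey the same operator product expansion as before.

\emph{Step 1: a bound on lines.} Let $\Gamma=Z^{-1/2p_*}E_t^{n/2p_*}$, so that $\|\Gamma\|_{2p_*}=1$. For a generator $u$ of weight $h$, define the self-adjoint operator $K_u(\theta)=\beta^h\Gamma^h(u(i\theta)\otimes1)\Gamma^h$, and put
\[
\mu=\max\Big(1,\ \max_{u\in\mathcal G}\|K_u(\pi)\|_{p_*/h}^{1/h}\Big).
\]
Since $p_*/h$ is even, $\|K_u(\theta)\|_{p_*/h}^{p_*/h}=\tr K_u(\theta)^{p_*/h}$. This is $\beta^{p_*}$ times the average of $p_*/h$ equidistant copies of $u$ on the line $\Im w=\theta$. As a function of a common translation, that average is holomorphic and $t$-periodic, and it is bounded by $t^{-C}$ for $|\theta-\pi|\le2$. Its nonconstant Fourier modes are thus $O(t^{-C}e^{-2\pi/t})$ for $|\theta-\pi|\le1$. In this range we conclude that $\|K_u(\theta)\|_{p_*/h}\le2\mu^h$.

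Take generators $u^1,\dots,u^r$ of weights $h_j$, with $p=\sum h_j\le p_*$. Let $b_j=(h_1+\dots+h_{j-1}+h_j/2)/p_*$. H\"older's inequality for $\tr(K_{u^1}(\theta_1)\cdots K_{u^r}(\theta_r)\Gamma^{2(p_*-p)})$ gives
\begin{equation}\label{eq:lines}
|F_{u^1,\dots,u^r}(\zeta)|\le C\mu^p\qquad\text{if }\ \Re\zeta_j\in b_j+\mathbb Z,\quad|\Im\zeta_j|\le1/\beta .
\end{equation}

\emph{Step 2: all configurations.} Consider the product of the rectangles $b_j\le\Re\zeta_j\le b_j+1$, $|\Im\zeta_j|\le1/\beta$. Let $\zeta^0$ be a point of it with $|\Im\zeta^0_j|\le1/(2\beta)$. We apply the maximum principle to $\tilde F(\zeta)\prod_j\exp((\zeta_j-\zeta_j^0)^6)$, using $\Re(x+iy)^6\le C-y^6/2$ for $|x|\le1$. If some variable lies on a horizontal side, Lemma~\ref{lem:apriori} gives the bound $t^{-C}\exp(-(2\beta)^{-6}/2)=o(1)$. If all lie on vertical sides, \eqref{eq:lines} applies. Therefore
\begin{equation}\label{eq:growth}
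|\tilde F_{u^1,\dots,u^r}(\zeta^0)|\le C\mu^p\exp\Big(C\sum_j|\Im\zeta^0_j|\Big).
\end{equation}
Averages of monomials in the generators are iterated Cauchy integrals of these functions. Consequently, for fixed homogeneous $v_j\in G_{p_j}$ with $\sum p_j\le p_*$,
\begin{equation}\label{eq:filt}
F_{v_1,\dots,v_r}=O\big(\mu^{\sum p_j}\big),
\end{equation}
locally uniformly away from the poles. Since $\omega\in G_2$, it remains to show that $\mu$ is bounded.

\emph{Step 3: boundedness of $\mu$.} Suppose that $\mu\to\infty$ along a sequence of admissible pairs with $k\to\infty$. We may assume that one generator $u$, of weight $h$, always attains the maximum. Let $F=F_{u,\dots,u}$, with $r=p_*/h$ entries. By~\eqref{eq:growth}, a subsequence of $\mu^{-p_*}\tilde F$ converges locally uniformly on $\mathbb C^r$. The limit is entire, periodic and of exponential growth, so it is a Laurent polynomial in the variables $e^{2\pi i\zeta_j}$.

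The polar coefficients of $F$ involve $u_{(m)}u\in G_{2h-1}$ with $m\ge0$. By~\eqref{eq:filt} they are $O(\mu^{p_*-1})$. Hence the limit $F_\infty$ of $\mu^{-p_*}F$ has no poles, and it is itself a Laurent polynomial. By~\eqref{eq:lines} it is bounded on $\{\Re\zeta_j=b_j\}$, so it is constant. The constant is $1$, because $F(b_1,\dots,b_r)=\mu^{p_*}$.

Taking iterated Cauchy integrals, we find $\mu^{-p_*}F_v(0)\to1$ for $v=(u_{(-1)})^r\mathbf 1$. But $v\in\cV_{p_*}\subset G_{p_*-1}$ by~\eqref{eq:C2}, which contradicts~\eqref{eq:filt}.
\end{proof}

\subsection{Dependence on the spacing}

\begin{proof}[Proof of Proposition~\ref{prop:norm}]
Let $(n,t)$ be admissible, and let $\bar h=Z^{-1}\sum_\ba h_{a_1}|\tr W_\ba(t)|^2$. The function $\langle\omega(w)\rangle$ is elliptic with periods $t$ and $2\pi i$. Its only pole is at $t/2$, with leading term $\bar h(w-t/2)^{-2}$. Thus
\[
\langle\omega(w)\rangle=H+\bar h\sum_{m\in\mathbb Z}\frac{(\pi/t)^2}{\sin^2\big(\pi(w-t/2-2\pi im)/t\big)}
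\]
for a constant $H$. Averaging over $\Im w=\pi$ gives $H$, so $|H|\le C\beta^{-2}$ by Lemma~\ref{lem:far}. Averaging over $\Re w=0$ gives $\langle L_0\rangle-c/24=H+\bar h/t$. Now differentiate $Z$ at fixed $n$. The factors $t^{h_a}$ cancel the singular term:
\[
\partial_t\log Z=2n\big(\bar h/t-\langle L_0\rangle\big)=-2n(H+c/24)=O(n\beta^{-2}).
\]
Put $t_k=k^{-1/4}/n_k$ and $z_k=\log Z(n_k,t_k)$. By integration, $\log Z(n_k,t)=z_k+O(k^{1/4})$ whenever $(n_k,t)$ is admissible.

For $t_{k+1}<t\le t_k$, the pairs $(n_k,t)$, $(2n_k,t)$ and $(4n_k,t)$ are all admissible. Let $\Delta_k=2z_k-z_{k+1}$. From $Z(2n,t)\le Z(n,t)^2$ we get $\Delta_k\ge-Ck^{1/4}$. Log-convexity in $n$ gives $Z(2n,t)^3\le Z(n,t)^2Z(4n,t)$, and hence $\Delta_{k+1}\le\Delta_k+Ck^{1/4}$. Therefore $|\Delta_k|\le Ck^{5/4}$.

Since $z_k/n_k-z_{k+1}/n_{k+1}=\Delta_k/n_{k+1}$, the sequence $z_k/n_k$ has a finite limit $\log\Lambda$, and $z_k=n_k\log\Lambda+O(k^{5/4})$. Finally,
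\[
Z(2n_k,t)/Z(n_k,t)\le\lambda_t^{n_k}\le Z(n_k,t),
\]
so $n_k\log(\lambda_t/\Lambda)=O(k^{5/4})$. Both assertions follow, with $n=n_k\asymp k^{-1/4}/t$.
\end{proof}

\section{Factorization of scaled intertwiners}\label{sec:factor}

The following proposition is the central step. Its parameter $\gamma$ determines the opening angle of the wedge.

\begin{proposition}\label{prop:factor}
Let $\gamma$ range over a compact subset of $(1,\infty)$. For small $d$, there are an integer $m\le C\ell^{-3/4}/d$ and an operator $R$ on $\cH$ with the following properties.
\begin{enumerate}[(a)]
\item Uniformly in $r>0$,
\[
r\log\|R\|_r\le(1+o(1))\frac{c\ell}6\Big(\frac{r(\gamma-1)}8+\frac{2\gamma}{r(\gamma-1)}\Big)+C .
\]
\item For $0\le k\le m$ and $\ba\in I^k$, there are bounded operators $B_\ba$ such that
\[
W_\ba\,e^{-(m-k)dL_0}=RB_\ba,\qquad\Big\|\sum_{\ba\in I^k}B_\ba\otimes\overline{B_\ba}\Big\|\le\lambda^ke^{C\ell^{3/4}}.
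\]
\end{enumerate}
\end{proposition}

\subsection{Operators generated by vector fields}
For $X(w)=\sum_{j\ge0}X_je^{-jw}$, with real and exponentially decaying coefficients, let $L(X)=\sum_jX_jL_j$. This operator preserves the finite-dimensional spaces $\Pi_N\cH$, where $\Pi_N$ is the spectral projection of $L_0$ for $[0,N]$. Its Hermitian part is $T(U)$, with $U(\theta)=\Re X(i\theta)$. Since the $\phi_a$ are primary,
\begin{equation}\label{eq:comm}
[L(X),\phi_a(y)]=-\big(X(y)\partial_y+h_aX'(y)\big)\phi_a(y),\qquad L(X)e^{-bL_0}=e^{-bL_0}L(X(b+\cdot)).
\end{equation}

\begin{lemma}\label{lem:evol}
Let $X_s$, $0\le s\le S$, be a continuous family of such functions, with $U_s>0$. Let $R_s$ solve $\dot R_s=-R_sL(X_s)$ or $\dot R_s=-L(X_s)R_s$ on $M$, with $R_0=1$. Then
\[
\|R_S\|_r\le e^{\sigma}\|e^{-\tau L_0}\|_r\quad(0<r\le\infty),\qquad\tau=\int_0^S\tau(U_s)\,ds,\quad\sigma=\int_0^S\sigma(U_s)\,ds .
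\]
\end{lemma}

\begin{proof}
Consider the induced equation on the $k$-th exterior power of $\Pi_N\cH$. By~\eqref{eq:TU} and the min-max principle, the Hermitian part of the operator induced by $L(X_s)$ is at least $\sum_{j\le k}(\tau(U_s)e_j-\sigma(U_s))$. Hence
\[
\prod_{j\le k}s_j(R_S\Pi_N)\le\prod_{j\le k}e^{\sigma-\tau e_j}\qquad\text{for all }k .
\]
Such product inequalities imply the corresponding inequality for every Schatten quasi-norm. Let $N\to\infty$.
\end{proof}

We use the following vector field. Let $\delta=\ell^{-3/4}$ and $0<\rho\le\delta d$, and set
\begin{equation}\label{eq:X}
X(w)=\rho+\zeta\log\frac{\zeta+\delta}{\zeta+\rho}+\frac{\delta^2\zeta}{(\zeta+\delta)^2},\qquad\zeta=2\tanh\frac w2 .
\end{equation}
It is holomorphic in a neighborhood of the closed half-cylinder $\Re w\ge0$. The logarithmic term produces the wedge, and the last term ensures property (c) below.

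\begin{lemma}\label{lem:X}
For small $d$, the function~\eqref{eq:X} has the following properties.
\begin{enumerate}[(a)]
\item $|X(w)|\le3\delta$ for $\Re w\ge0$. For $\rho\le y\le1$, we have $0<X(y)\le y\,(2+\log(1+\delta/y))$ and
\[
|X-yX'|\le Cy,\qquad|X''|\le C/y,\qquad|X'''|\le C/y^2 .
\]
\item $U>0$, $\ \tau(U)=(1+o(1))\dfrac{\pi^2}{2\log(\delta/\rho)}$, and $\sigma(U)=\dfrac c{48}\log(\delta/\rho)+O(1)$.
\item There is an absolute constant $K$ such that $\Re X(b+i\theta)\le X(b)$ for $K\delta\le b\le1$ and real $\theta$.
\end{enumerate}
\end{lemma}
The proof is elementary and is given in Appendix~\ref{app:X}.

\subsection{Moving the insertion points}

\begin{proof}[Proof of Proposition~\ref{prop:factor}]
Let $S=\log\gamma$, and let $X_s$ be~\eqref{eq:X} with $\rho=\rho_s=\delta d^{\,e^s}$. Define $R_s$ by $\dot R_s=-R_sL(X_s)$, $R_0=1$, and put $R=R_S$. Since $\log(\delta/\rho_s)=e^s\ell$, Lemma~\ref{lem:X}(b) gives
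\[
\tau=(1+o(1))\frac{\pi^2}{2\ell}\,\frac{\gamma-1}{\gamma},\qquad\sigma=(1+o(1))\frac{c\ell}{48}(\gamma-1).
\]
By Lemma~\ref{lem:evol} and~\eqref{eq:cardy}, $r\log\|R\|_r\le r\sigma+\pi^2c/(6r\tau)+C$. This proves (a).

\emph{The flow.} Let $m=\lceil(K+3S)\delta/d\rceil$. For $d/2\le x\le md$, solve
\[
\partial_sf_s(x)=-X_s(f_s(x)),\qquad f_0(x)=x .
\]
As long as $f_s(x)\ge\rho_s$, the quantity $q=2+\log(1+\delta/f_s(x))$ satisfies $\dot q\le q$. Initially $q\le\ell$. Thus $q\le e^s\ell$, which implies that $f_s(x)>\rho_s$ throughout. Also $b_s=f_s(md)\ge K\delta$, because $|X_s|\le3\delta$. With primes denoting derivatives in $x$, we have
\[
\partial_s\log\frac{xf_s'}{f_s}=\frac{X_s(f_s)}{f_s}-X_s'(f_s),\qquad\partial_s\frac{f_s''}{f_s'}=-X_s''(f_s)f_s' .
\]
Apply Lemma~\ref{lem:X}(a) to these equations and to the $x$-derivative of the second. For $f=f_S$ this gives
\begin{equation}\label{eq:distort}
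xf'\asymp f,\qquad|f''|\le Cf'/x,\qquad|f'''|\le Cf'/x^2 .
\end{equation}

\emph{The factorization.} Let $x_j=(j-\frac12)d$ and
\[
Y_\ba(s)=\prod_{j=1}^k\Big[\big(d\,f_s'(x_j)\big)^{h_{a_j}}\phi_{a_j}(f_s(x_j))\Big]\,e^{-b_sL_0},
\]
with $j$ increasing from left to right. Then $Y_\ba(0)=W_\ba e^{-(m-k)dL_0}$. All gaps between $0$, the insertion points and $b_s$ are positive, so $Y_\ba$ is a differentiable family of bounded operators from $\cH$ to the domain of $L_0$. By~\eqref{eq:comm},
\[
\dot Y_\ba=L(X_s)Y_\ba+Y_\ba L(\tilde X_s),\qquad\tilde X_s(w)=X_s(b_s)-X_s(b_s+w).
\]
Let $\tilde R_s$ solve $\partial_s\tilde R_s=-L(\tilde X_s)\tilde R_s$, $\tilde R_0=1$. The equation for $R_s$ extends to the domain of $L_0$, since the $R_s$ are uniformly bounded and $L(X_s)(1+L_0)^{-1}$ is bounded. It follows that $R_sY_\ba(s)\tilde R_s$ is constant on $M$. This is the desired factorization, with $B_\ba=Y_\ba(S)\tilde R_S$.

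By Lemma~\ref{lem:X}(c), $\tilde U_s(\theta)=\Re\tilde X_s(i\theta)$ is nonnegative. Cauchy's estimate gives $|\tilde U_s''|\le C\delta/b_s^2\le C/\delta$. Every nonnegative periodic function satisfies $\tilde U'^2\le2\tilde U\sup|\tilde U''|$. Applying Lemma~\ref{lem:evol} to $\tilde X_s+\eta$ and letting $\eta\downarrow0$, we obtain $\|\tilde R_S\|\le e^{C/\delta}=e^{C\ell^{3/4}}$.

\emph{The deformed chain.} Put $y_j=f(x_j)$ and $t_j=d\,f'(x_j)$. By~\eqref{eq:distort} and the trapezoidal rule,
\[
y_{j+1}-y_j=\tfrac12(t_j+t_{j+1})\big(1+O(j^{-2})\big).
\]
Moreover $y_{j+1}-y_j\asymp t_j\asymp t_{j+1}$, $y_1\asymp t_1$ and $b_S-y_m\asymp t_m$. We can therefore choose $t_j'\le t_j$, with $\sum_j\log(t_j/t_j')\le C$, so that the intervals of length $t_j'$ centered at $y_j$ have disjoint interiors and lie in $[0,b_S]$. Then $\sum_\ba Y_\ba(S)\otimes\overline{Y_\ba(S)}$ is a product of contractions and of the operators
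\[
E_j'=\sum_a(t_j/t_j')^{2h_a}\,W_a(t_j')\otimes\overline{W_a(t_j')}.
\]
The trace of an even power of such an operator is a sum of squares with weights, and so increases with the coefficients. Hence $\|E_j'\|\le(t_j/t_j')^{C}\lambda_{t_j'}$.

We have $\sum_jt_j'\le md\le C\delta$. Also $\log(1/t_j')\le C\ell$, by~\eqref{eq:distort} and $y_j>\rho_S$. Proposition~\ref{prop:norm}, applied to each $t_j'$ and to $d$, now gives
\[
\prod_{j\le k}\|E_j'\|\le C\Lambda^ke^{C\delta\ell^{3/2}}\le\lambda^ke^{C\ell^{3/4}} .
\]
Together with the bound on $\tilde R_S$, this proves (b).
\end{proof}

\section{Approximating CFT correlation functions}\label{sec:approx}

\subsection{Choice of the bond dimension}

\begin{lemma}\label{lem:choice}
Fix $0<\eta<1$ and $C_1>0$. For small $d$ and every $0<\eps<1$, there are $\gamma\in[1+\eta,1+1/\eta]$, $r>0$ and $D\in\mathbb N$ with
\[
e^{C_1\ell^{3/4}}\|R\|_r^2\,D^{-2/r}\le\eps,\qquad\log D\le(1+2\eta)\,\cB_c(\eps).
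\]
\end{lemma}

\begin{proof}
Write $\cB_c(\eps)=x+y$ with $x=c\ell/6$, so that $\log(1/\eps)=y^2/(4x)$. By Proposition~\ref{prop:factor}(a), the first condition holds for some $D$ with
\[
\log D\le(1+o(1))\Big(\frac{r\big((\gamma-1)x^2+y^2\big)}{8x}+\frac{2x\gamma}{r(\gamma-1)}\Big)+C .
\]
The minimum of the bracket over $r$ is $\big(\gamma x^2+\frac{\gamma}{\gamma-1}y^2\big)^{1/2}$. For $\gamma=1+y/x$ this equals $x+y$. If that value of $\gamma$ lies outside the permitted interval, the nearer endpoint gives at most $\sqrt{1+\eta}\,(x+y)$.
\end{proof}

Since $\eta$ is arbitrary, this lemma supplies the factors $1+o(1)$ in Theorem~\ref{thm:main}. Constant multiples of $\eps$ change $\cB_c(\eps)$ only by $O(\sqrt\ell)$. Below, we write $\sB=\sum_{\ba\in I^m}B_\ba\otimes\overline{B_\ba}$, and $p$ is defined by $1/p=1/2+2/r$.

\subsection{Genus zero}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
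Let $\sA_{k,\xi}$ map the basis vector $\ba\in I^k$ to $W_\ba\xi$. Then $\sA_{k,\xi}=R\sA'$, where $\sA'$ maps $\ba$ to $B_\ba e^{(m-k)dL_0}\xi$ if $k\le m$, and to $B_{a_1\dots a_m}W_{a_{m+1}\dots a_k}\xi$ otherwise. Identify Hilbert--Schmidt operators with vectors in $\cH\otimes\overline\cH$. For $k>m$, we have $\sA'\sA'^*=\sB E^{k-m}(\xi\otimes\bar\xi)$. For $k\le m$ the expression is analogous, and $\|e^{(m-k)dL_0}\xi\|\le C$ because $\xi\in M$. In both cases,
\[
\|\sA'\|_4^2=\|\sA'\sA'^*\|_2\le\lambda^ke^{C\ell^{3/4}} .
\]
Across the cut after site $k$, the matrix of $\Psi^{(0)}_n$ is $\sA_{k,\xi}^*\sA_{n-k,\xi'}$, up to a permutation of rows. By H\"older's inequality, its $p$-norm is at most $\|R\|_r^2\lambda^{n/2}e^{C\ell^{3/4}}$. By~\eqref{eq:tail}, the Schmidt coefficients beyond the $D$-th have norm at most
\[
e^{C\ell^{3/4}}\|R\|_r^2D^{-2/r}\,\lambda^{n/2}.
\]
Apply Lemma~\ref{lem:choice} with $\eps/\sqrt{2n}$, followed by~\cite[Lemma 1]{VC}.
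\end{proof}

\subsection{Genus one}

The function $\varphi(k)=\log\tr|E/\lambda|^k$ is nonnegative, nonincreasing and convex. By Proposition~\ref{prop:norm}, $\varphi(k_0)\le C\ell^{5/4}$ for some $k_0=o(1/d)$. If $nd\ge L/2$ and $0\le j\le4m$, convexity yields
\begin{equation}\label{eq:thermal}
\varphi(n-j)-\varphi(n)\le\frac{4m}{n-k_0}\,\varphi(k_0)\le C\ell^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
First let $\sQ$ be any projection on $\cH\otimes\overline\cH$, and let $E_\sQ=(1-\sQ)E(1-\sQ)$. Compression moves both the positive and the negative eigenvalues towards zero. Using this, and then convexity of $X\mapsto\tr|X|^n$, we get
\begin{equation}\label{eq:klein}
\begin{aligned}
|\tr E^n-\tr E_\sQ^n|&\le\tr|E|^n-\tr|E_\sQ|^n\\
&\le n\tr\big(E|E|^{n-2}(\sQ E+E\sQ-\sQ E\sQ)\big)\le3n\tr(|E|^n\sQ).
\end{aligned}
\end{equation}
For the last step, expand in an eigenbasis of $E$ and use $|x|^{n-1}|y|\le\frac{n-1}n|x|^n+\frac1n|y|^n$.

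Let $P$ project onto the first $D$ left singular vectors of $R$, and let $Q=1-P$. Then $\|QR\|\le\|R\|_rD^{-1/r}$. With $\sQ_1=Q\otimes1$ and $\sQ_2=1-P\otimes\overline P\le Q\otimes1+1\otimes\overline Q$, we have
\[
\|\Psi^{(1)}_n-\Phi\|^2=\tr E^n-2\tr E_{\sQ_1}^n+\tr E_{\sQ_2}^n .
\]
Let $n'$ be the largest even integer with $n'\le n$. By~\eqref{eq:klein} and $|E|^n\le\lambda^{n-n'}E^{n'}$, this is at most $12n\lambda^{n-n'}\tr(E^{n'}\sQ_1)$. The last trace is the inner product of $\Psi^{(1)}_{n'}$ with the vector $\ba\mapsto\tr(QW_\ba)$. Since
\[
E^{n'}=(R\otimes\overline R)\,\sB E^{n'-2m}\sB^*\,(R\otimes\overline R)^*,
\]
the squared norm of that vector is
\[
\tr\big(E^{n'}(Q\otimes\overline Q)\big)\le\|QR\|^4\|\sB\|^2\tr E^{n'-2m}\le\|QR\|^4e^{C\ell^{3/4}}\tr E^{n'},
\]
where we used~\eqref{eq:thermal}. By the Cauchy--Schwarz inequality,
\[
\|\Psi^{(1)}_n-\Phi\|^2\le12n\,e^{C\ell^{3/4}}\|R\|_r^2D^{-2/r}\,\lambda^{n-n'}\|\Psi^{(1)}_{n'}\|^2 .
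\]
Apply Lemma~\ref{lem:choice} with $\eps^2/(12n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Since $S_1\le S_\alpha$, it suffices to treat $\alpha<1$. Take $p=2\alpha$ and $\gamma=1+4/r$. For $\ba\in I^{n/2}$, apply the factorization to the first $m$ factors of $W_\ba$, and its adjoint to the last $m$. This gives $W_\ba=RB'_\ba R^*$, with $\sum_\ba B'_\ba\otimes\overline{B'_\ba}=\sB E^{n/2-2m}\sB^*$. The map $\sA':\ba\mapsto B'_\ba$ into the Hilbert--Schmidt operators satisfies
\[
\|\sA'\|_4^4=\sum_{\ba,\bb}|\tr B_\ba'^*B'_\bb|^2=\|\sB E^{n/2-2m}\sB^*\|_2^2\le e^{C\ell^{3/4}}\tr E^n,
\]
again by~\eqref{eq:thermal}. The matrix of $\Psi=\Psi^{(1)}_n$ between the two halves has entries $\tr(B'_\ba R^*RB'_\bb R^*R)$. The map $X\mapsto R^*RXR^*R$ has $(r/2)$-norm $\|R\|_r^4$. H\"older's inequality therefore gives $\|\Psi\|_p\le e^{C\ell^{3/4}}\|R\|_r^4\|\Psi\|_2$, and
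\[
S_\alpha=\frac r2\log\frac{\|\Psi\|_p}{\|\Psi\|_2}\le2r\log\|R\|_r+o(\ell)\le\frac{c\ell}3\Big(1+\frac2r\Big)+o(\ell).
\]
Finally, $1+2/r=\frac12(1+1/\alpha)$.
\end{proof}

\subsection{Full CFTs}\label{sec:full}
A diagonal full CFT is given by a module and an intertwiner of $\cV\otimes\cV$. For insertions on the line $z=\bar z>0$, its correlation functions are those of this intertwiner~\cite[Section 6.1]{KS}. The VOA $\cV\otimes\cV$ satisfies our assumptions and has central charge $2c$. Theorem~\ref{thm:main} thus applies with $c$ replaced by $2c$.

\section{Lower bounds for free fermions}\label{sec:lower}

Let $\cV$ be the Ising VOA, with $c=\frac12$. Let $M=M'$ be the Neveu--Schwarz Fock space of one real fermion $\psi$, let $I=\{\mathbf 1,\pi^{-1/2}\psi\}$, and let $\xi=\xi'=\mathbf 1$. For general $c\in\frac12\mathbb N$ we take the $2c$-th tensor power of these data. We consider the cut between the two halves of the chain. It has $\nu=1$ endpoint in genus zero and $\nu=2$ endpoints in genus one.

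\begin{lemma}\label{lem:spectrum}
Let $d=1/n$. The squared Schmidt coefficients of the normalized state form a product of two-point distributions, proportional to $(1,e^{-\epsilon_j})$. For each fixed $\epsilon>0$,
\[
\#\{j:\epsilon_j<\epsilon\}\ge\big(\nu c\,\epsilon/\pi^2-o(1)\big)\ell .
\]
\end{lemma}

\begin{proof}
It suffices to treat $c=\frac12$. By Wick's theorem, the amplitude for fermions at a set of sites is the corresponding Pfaffian of a real antisymmetric matrix $g$, multiplied in genus one by $Z_0=\tr e^{-L_0}$. Here $g_{jk}=\frac d\pi G((k-j)d)$ for $j<k$, with
\[
G^{(0)}(x)=\frac1{2\sinh(x/2)},\qquad G^{(1)}(x)=G^{(0)}(x)+\sum_{q\in\mathbb N_0+1/2}\frac{2\sinh qx}{1+e^q}.
\]
The state is thus Gaussian, proportional to $\exp(\sum_{j<k}g_{jk}c_j^*c_k^*)|0\rangle$. Its two families of Majorana operators are paired by the orthogonal matrix $O=2(1+g)^{-1}-1$. The Schmidt spectrum has the stated product form, and the numbers $\operatorname{sech}(\epsilon_j/2)$ are the singular values of the block of $O$ between the two halves~\cite{Pe}.

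Center the sites at an endpoint of the cut. In genus one this is possible at either endpoint, up to a diagonal matrix of signs, because $G^{(1)}(1-x)=G^{(1)}(x)$. Let $\chi$ be a cutoff function with Lipschitz constant $O(1/n)$, equal to $1$ for $|j|\le n/16$ and to $0$ for $|j|\ge n/8$. On $\ell^2(\mathbb Z)$ define $g^\infty_{jk}=1/(\pi(k-j))$, with zero diagonal, and $O^\infty=2(1+g^\infty)^{-1}-1$. We have $G(x)=1/x+O(1)$ for $0<x\le3/4$, and $\sum_{j\ne k}|\chi_j-\chi_k|^2/(j-k)^2=O(1)$. Hence $\|g\chi-\chi g^\infty\|_2=O(1)$. The resolvents are contractions, so also $\|O\chi-\chi O^\infty\|_2=O(1)$.

The symbol of $g^\infty$ is $i(1-\theta/\pi)$ on $(0,2\pi)$. That of $O^\infty$ is therefore smooth except for a jump between $i$ and $-i$. Integration by parts gives $O^\infty_{jk}=-1/(\pi(k-j))+O(|k-j|^{-2})$.

Restrict the block of $O$ to the sites within $n/16$ of an endpoint. Up to signs and a perturbation of bounded Hilbert--Schmidt norm, we obtain $\nu$ orthogonal copies of the Hilbert matrix $[1/(\pi(j+k-1))]$ of size $\asymp n$. By Widom's theorem~\cite[Theorem 4.3]{Wi}, with the constant as corrected in~\cite{Fe}, this matrix has $(\pi^{-2}\operatorname{arcsech}s+o(1))\log n$ eigenvalues above $s\in(0,1)$. The perturbation does not affect these asymptotics, and restriction can only decrease singular values. Take $s=\operatorname{sech}(\epsilon/2)$.
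\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Raising an energy $\epsilon_j$, possibly to infinity, increases the sum of the $D$ largest probabilities and decreases all R\'enyi entropies. Fix a small $\eta>0$ and put $\varrho=\nu c\ell/\pi^2$. By Lemma~\ref{lem:spectrum}, we may replace the energies by $\eta+j/\varrho$, $1\le j\le\varrho/\eta$. Let $\mathsf p$ be the resulting product distribution, and let $\mathsf p_\alpha\propto\mathsf p^\alpha$. Put $K=\nu c\ell/12$. Riemann sums for $\int_0^\infty\log(1+e^{-\alpha\epsilon})\,d\epsilon=\pi^2/(12\alpha)$ and its $\alpha$-derivative give
\[
S_\alpha(\mathsf p)\approx K(1+1/\alpha),\qquad S_1(\mathsf p_\alpha)\approx2K/\alpha,\qquad\mathrm{KL}(\mathsf p_\alpha\|\mathsf p)\approx K(1/\alpha-1)^2 .
\]
The errors, divided by $\ell$, tend to zero as $n\to\infty$ and then $\eta\to0$. The first relation proves (iii).

By Chebyshev's inequality, $-\log\mathsf p_\alpha$ and $\log(\mathsf p_\alpha/\mathsf p)$ are within $\ell^{2/3}$ of their means with $\mathsf p_\alpha$-probability $1-o(1)$. Consequently, any set of at most $\exp(S_1(\mathsf p_\alpha)-\eta\ell)$ outcomes misses $\mathsf p$-probability at least
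\[
(1-o(1))\exp\big(-\mathrm{KL}(\mathsf p_\alpha\|\mathsf p)-\ell^{2/3}\big).
\]
For $\alpha=1$ it misses $1-o(1)$. Take $\alpha=1$ if $A=0$. Otherwise, take $\alpha<1$ with $K(1/\alpha-1)^2$ slightly below $2A\ell$. The missed probability then exceeds $\eps^2$. Hence relative error $\eps$ requires a Schmidt rank whose logarithm is at least
\[
(1-o(1))\Big(2K+\sqrt{8K\log(1/\eps)}\Big)=(1-o(1))\,\cB_{\nu c}(\eps).
\]
An open MPS has Schmidt rank at most $D$, and a general one at most $D^2$. This proves the lower bounds in (i) and (ii).

It remains to compare $\|\Psi^{(0)}_n\|$ with $\lambda^{n/2}$. Again we may assume $c=\frac12$. Summing squares of Pfaffians gives
\[
\|\Psi^{(0)}_n\|^2=\det(1+g^{(0)}),\qquad\lambda^n\le\tr E^n=Z_0^2\det(1+g^{(1)}).
\]
Each $q$ contributes two rank-one matrices to $g^{(1)}-g^{(0)}$, and so $\|g^{(1)}-g^{(0)}\|_1\le\frac d\pi\sum_q1/\sinh(qd)=O(\ell)$. On the segment between the two matrices, $(1+g)^{-1}$ is a contraction. The two log-determinants therefore differ by $O(\ell)$.
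\end{proof}

\section{Summary and Outlook}\label{sec:outlook}

The bond dimension needed for CFT correlation functions is polynomial in the ultraviolet cutoff, with an exponent controlled by the central charge. The Calabrese--Cardy formula, for orders $\alpha\le1$, is a sharp upper bound on their entanglement on the torus.

Two questions remain open. First, at fixed $\eps$ and $n\asymp1/d$, our bounds place the best exponent valid for all theories of central charge $c\in\frac12\mathbb N$ on the torus between $c/6$ and $c/6+\sqrt{2c/3}$. Our lower bound uses a single bipartition, and improving it would require comparing truncation errors at different cuts. Second, Theorem~\ref{thm:main}(i) gives a relative error with polynomial bond dimension whenever $\|\Psi^{(0)}_n\|\ge d^C\lambda^{n/2}$. We have verified this only for free fermions. A general statement needs an irreducibility assumption, since the fields may act more strongly on a summand of $M$ that is not connected to the boundary vectors.

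\appendix

\section{Polynomial energy bounds}\label{app:energy}

We prove~\eqref{eq:energy}. The positivity argument is that of~\cite{CaTo}, and the filtration is used for the same purpose in~\cite{OA}. Let $v_k$ be the mode of $v$ that lowers $L_0$ by $k$. It suffices to bound $\|\Pi_Nv_k\Pi_N\|$ by a polynomial in $N$, uniformly in $k$. Put
\[
\mu=\max\Big(1,\max_{u\in\mathcal G,\,k}\|\Pi_Nu_k\Pi_N\|^{1/\operatorname{wt}u}\Big).
\]
We claim that $\|\Pi_Nv_k\Pi_N\|\le C_v(2+N)^{C_v}\mu^p$ for $v\in G_p$. Consider $v=u_{(-j)}v'$, with $u\in\mathcal G$ and $v'\in G_{p-\operatorname{wt}u}$. By the normal ordering formula, $v_k$ is a sum of terms $u_mv'_{k-m}$ with $m<0$ and $v'_{k-m}u_m$ with $m\ge0$, with coefficients polynomial in $m$, plus modes of vectors in $G_{p-1}$. The latter arise from reordering the terms with $-\operatorname{wt}u<m<0$. After compression, only $|m|\le N$ contributes, and $\Pi_N$ may be inserted between the two factors. The claim follows by induction on $p$.

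Let $\nu_p$ be the supremum of $\|\Pi_Nv_k\Pi_N\|$ over $k$ and over Hermitian quasi-primary unit vectors $v$ of weight at most $p$. For such $v$, of weight $h\ge1$, we have $v_k^*=v_{-k}$. Hence
\[
(v_{(-1)}v)_0=\sum_{m\le-h}v_mv_{-m}+\sum_{m>-h}v_{-m}v_m\ \ge\ v_k^*v_k\qquad(k\ge0).
\]
The left side is a combination, with bounded coefficients, of zero modes of Hermitian quasi-primary unit vectors of weight at most $2p$. Thus $\nu_p^2\le C_p\nu_{2p}$.

If $\mu>1$, let $h$ be the weight of a generator attaining the maximum, and take $p=2^jh$ with $2^j>p_0$. Iterating the last inequality, and using the claim together with~\eqref{eq:C2}, we get
\[
\mu^p\le C\nu_p\le C(2+N)^C\mu^{p-1}.
\]
So $\mu\le C(2+N)^C$, as required.

\section{Estimates for the vector field}\label{app:X}

\begin{proof}[Proof of Lemma~\ref{lem:X}]
(a) The logarithmic term in~\eqref{eq:X} equals $\int_\rho^\delta\zeta(\zeta+b)^{-1}db$. Each of the three terms thus has modulus at most $\delta$ for $\Re\zeta\ge0$. On the positive axis, $X=\rho+\zeta\varphi(\zeta)$, where $0\le\varphi\le1+\log(1+\delta/\zeta)$ and $\zeta^j\varphi^{(j)}=O(1)$ for $j=1,2,3$. Since $\zeta\le y$ and $\zeta=y+O(y^3)$, the stated bounds follow from the chain rule.

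(b) At $w=i\theta$ we have $\zeta=ix$, with $x=2\tan(\theta/2)$ and $d\theta=dx/(1+x^2/4)$. There
\[
U=\rho+\int_\rho^\delta\frac{x^2\,db}{x^2+b^2}+\frac{2\delta^3x^2}{(x^2+\delta^2)^2}.
\]
This even function is comparable to $\rho$ on $[0,\rho]$, to $x$ on $[\rho,\delta]$, and to $\delta$ on $[\delta,\infty)$. Also $|dU/dx|\le C\min(1,\delta^3/x^3)$ for $x>0$. On $[\rho,\delta]$, both $U/x$ and $dU/dx$ equal $\frac\pi2+O(\rho/x+x/\delta)$. Therefore
\[
\int\frac{d\theta}U=\frac4\pi\log\frac\delta\rho+O(1/\delta),\qquad\int\frac{U'^2}U\,d\theta=\pi\log\frac\delta\rho+O(1).
\]
Since $1/\delta=o(\ell)$ and $\log(\delta/\rho)\ge\ell$, this proves (b).

(c) In the variable $q=\delta/\zeta$ we have $X=\delta F(q)$, where
\[
F(q)=\frac\rho\delta+\frac1q\log\frac{1+q}{1+q\rho/\delta}+\frac q{(1+q)^2}.
\]
Here $F'(0)=\frac12(1+\rho^2/\delta^2)\ge\frac12$, and $|F''|\le C$ for $|q|\le\frac12$. The circle $\Re w=b$ is mapped into the disc with diameter $[0,q_0]$, where $q_0=\frac\delta2\coth\frac b2\le C/K$ is the image of $b$. On this disc, $|q-q_0|^2\le q_0\Re(q_0-q)$. Taylor's formula gives
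\[
\Re\big(F(q_0)-F(q)\big)\ge\big(\tfrac12-Cq_0\big)\Re(q_0-q),
\]
which is nonnegative if $K$ is large.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Ar} T.~Arakawa, A remark on the $C_2$-cofiniteness condition on vertex algebras, Math. Z. 270 (2012), 559--575.
\bibitem{CC} P.~Calabrese and J.~Cardy, Entanglement entropy and quantum field theory, J. Stat. Mech. (2004), P06002.
\bibitem{CL} P.~Calabrese and A.~Lefevre, Entanglement spectrum in one-dimensional systems, Phys. Rev. A 78 (2008), 032329.
\bibitem{CT} J.~Cardy and E.~Tonni, Entanglement Hamiltonians in two-dimensional conformal field theory, J. Stat. Mech. (2016), 123103.
\bibitem{CaTo} S.~Carpi and L.~Tomassini, Energy bounds for vertex operator algebra extensions, arXiv:2303.14097.
\bibitem{CS} J.~I.~Cirac and G.~Sierra, Infinite matrix product states, conformal field theory, and the Haldane--Shastry model, Phys. Rev. B 81 (2010), 104431.
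\bibitem{Fe} E.~Fedele, The spectral density of Hankel operators with piecewise continuous symbols, arXiv:1903.11572.
\bibitem{FH} C.~J.~Fewster and S.~Hollands, Quantum energy inequalities in two-dimensional conformal field theory, Rev. Math. Phys. 17 (2005), 577--612.
\bibitem{FILS} J.~Fr\"ohlich, R.~Israel, E.~H.~Lieb and B.~Simon, Phase transitions and reflection positivity I, Comm. Math. Phys. 62 (1978), 1--34.
\bibitem{GW} R.~Goodman and N.~R.~Wallach, Projective unitary positive-energy representations of $\mathrm{Diff}(S^1)$, J. Funct. Anal. 63 (1985), 299--321.
\bibitem{HT} A.~G.~Henriques and J.~E.~Tener, Integrating positive energy representations of the Virasoro algebra, arXiv:2506.08684.
\bibitem{HLW} C.~Holzhey, F.~Larsen and F.~Wilczek, Geometric and renormalized entropy in conformal field theory, Nucl. Phys. B 424 (1994), 443--467.
\bibitem{Huang} Y.-Z.~Huang, Differential equations, duality and modular invariance, Commun. Contemp. Math. 7 (2005), 649--706.
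\bibitem{KS} R.~K\"onig and V.~B.~Scholz, Matrix product approximations to conformal field theories, arXiv:1509.07414.
\bibitem{KS2} R.~K\"onig and V.~B.~Scholz, Matrix product approximations to multipoint functions in two-dimensional conformal field theory, Phys. Rev. Lett. 117 (2016), 121601.
\bibitem{Li} H.~Li, Vertex algebras and vertex Poisson algebras, Commun. Contemp. Math. 6 (2004), 61--110.
\bibitem{MSZ} J.~Maldacena, D.~Simmons-Duffin and A.~Zhiboedov, Looking for a bulk point, JHEP 01 (2017), 013.
\bibitem{OA} OpenAI, Strongly rational unitary vertex operator algebras and conformal nets, preprint, September 2026, \texttt{github.com/openai/math}.
\bibitem{Pe} I.~Peschel, Calculation of reduced density matrices from correlation functions, J. Phys. A 36 (2003), L205.
\bibitem{PMTM} F.~Pollmann, S.~Mukerjee, A.~M.~Turner and J.~E.~Moore, Theory of finite-entanglement scaling at one-dimensional quantum critical points, Phys. Rev. Lett. 102 (2009), 255701.
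\bibitem{VC} F.~Verstraete and J.~I.~Cirac, Matrix product states represent ground states faithfully, Phys. Rev. B 73 (2006), 094423.
\bibitem{Wi} H.~Widom, Hankel matrices, Trans. Amer. Math. Soc. 121 (1966), 1--35.
\bibitem{Zhu} Y.~Zhu, Modular invariance of characters of vertex operator algebras, J. Amer. Math. Soc. 9 (1996), 237--302.
\end{thebibliography}

\end{document}
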